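\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Prescribing $Q$-curvature by Cauchy--Schwarz]{Complete conformal metrics with prescribed $Q$-curvature, by Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ma proved that a smooth function on $\R^n$, $n$ even, which is positive somewhere and is $O(|x|^{-l})$ for some $l>n/2$, is the $Q$-curvature of a complete conformal metric with finite total $Q$-curvature. We give a short, self-contained proof. It uses the power series of $\log$ and $\exp$, the Cauchy--Schwarz inequality, and maximization in finite dimensions. It needs no Sobolev spaces and quotes no inequality of Moser--Trudinger--Adams type. The proof also replaces pointwise decay by the weaker hypothesis of finite Riesz energy.
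\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ be even. The metric $g=e^{2u}|dx|^2$ on $\R^n$ has $Q$-curvature $f$ if
\begin{equation}\label{pde}
(-\Delta)^{n/2}u=fe^{nu},
\end{equation}
and it has finite total $Q$-curvature if $fe^{nu}\in L^1(\R^n)$. We give a simple proof of the following theorem.

\begin{theorem}[Li--Ma {\cite[Theorem 1.1]{LM}}]\label{LMthm}
Let $f\in C^\infty(\R^n)$ be positive somewhere, with $f(x)=O(|x|^{-l})$ at infinity for some $l>n/2$. Then $f$ is the $Q$-curvature of a complete metric $e^{2u}|dx|^2$ with finite total $Q$-curvature.
\end{theorem}

\subsection*{Previous work}
For $n=2$, the basic existence results are due to McOwen \cite{McO} and Aviles \cite{Av}. Chang and Chen \cite{CC} solved \eqref{pde} in higher dimensions without requiring completeness. For $f$ of one sign there are also constructions by statistical mechanics \cite{CK,Ki} and, when $f\le0$, by a fixed point theorem \cite{HYZ}. Theorem~\ref{LMthm} answered a question of Li \cite{Li2}. He had shown that no such metric exists if $f>0$ and $x\cdot\nabla f\ge-\frac n2f$, so the exponent $n/2$ is sharp.

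The only earlier proof of Theorem~\ref{LMthm} in all even dimensions that I know of is the one in \cite{LM}. It has four parts.
\begin{enumerate}
\item It identifies a weighted Sobolev space on $\R^n$ with $W^{n/2,2}(\mathbb S^n)$.
\item It proves a sharp weighted Moser--Trudinger--Adams inequality, starting from Green function expansions and from inequalities of Fontana \cite{Fo} and Lam--Lu \cite{LL}.
\item It minimizes a functional, following McOwen.
\item It deduces completeness from two theorems of \cite{Li1}: a criterion for a solution to be normal, and a formula for the growth of geodesic distance.
\end{enumerate}
One can shorten this route by using H\"older's inequality and Beckner's sharp inequality on the sphere \cite{Be}, but the main difficulty then lies in the cited inequality.

\subsection*{What is new}
We use none of the results just listed. The only fact we need about the operator is its classical fundamental solution:
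\begin{equation}\label{fund}
(-\Delta)^{n/2}\log\frac1{|x|}=\gamma_n\delta_0,\qquad \gamma_n=\tfrac12(n-1)!\,|\mathbb S^n|.
\end{equation}
Parts (1) and (2) are replaced by a power series and two applications of Cauchy--Schwarz. Part (3) is done in finite dimensions. Part (4) becomes unnecessary, because the solution comes with a pointwise bound. The argument proves the following stronger statement, in which $\jp x=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{main}
Let $0<s<n$. Let $f\in C^\infty(\R^n)$ be positive somewhere, and suppose that
\[
E:=\iint\frac{|f(x)|\,|f(y)|}{|x-y|^{s}}\,dx\,dy<\infty .
\]
Then \eqref{pde} has a smooth solution $u$ such that
\[
u+\frac sn\log\jp x\ \text{ is bounded},\qquad fe^{nu}\in L^1(\R^n),\qquad \int fe^{nu}\,dx=\frac sn\,\gamma_n ,
\]
and the metric $e^{2u}|dx|^2$ is complete.
\end{theorem}

\begin{proof}[Theorem \ref{main} implies Theorem \ref{LMthm}]
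Decreasing $l$, we may assume $n/2<l<n$. Choose $s$ with $2n-2l<s<n$. Since $l,s<n<l+s$, the integral $\int|y|^{-l}|x-y|^{-s}dy$ converges for $x\ne0$. By rotation and scaling it equals $c|x|^{n-l-s}$. Hence
\[
E\le C\int\jp x^{-l}|x|^{n-l-s}\,dx,
\]
which is finite because $l+s<2n<2l+s$.
\end{proof}

\subsection*{Sources of the ideas}
The function maximized in Step 3 below is a finite-dimensional, exponentiated form of the usual functional \cite{McO,LM}. The expansion in Step~1 is of the kind studied by Schoenberg \cite{Sc}. Step 2 is the standard growth estimate in Bargmann's Fock space \cite{Ba}. It is a deterministic counterpart of the second moment computation for Kahane's multiplicative chaos \cite{Ka,RV}, where Riesz energy plays the same role. The observation behind this note is that this elementary estimate works for every $s<n$, which is all that Theorem~\ref{LMthm} requires.

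\section{Proof of Theorem \ref{main}}

The statement is invariant under translations, so we assume $f(0)>0$. Put
\[
d\mu=|f(x)|\jp x^{-s}dx,\qquad \sigma=\operatorname{sign}f,\qquad
G(x,y)=s\log\frac{\jp x\jp y}{|x-y|}.
\]
The hypothesis then reads
\begin{equation}\label{energy}
\iint e^{G}\,d\mu\,d\mu=E<\infty .
\end{equation}
In Steps 1--4 we find a \emph{bounded} function $v$ on $\R^n$ such that
\begin{equation}\label{goal}
v(x)=\int G(x,y)\rho(y)\,d\mu(y),\qquad\text{where }\ \rho=\frac{\sigma e^{v}}Z,\quad Z=\int\sigma e^v\,d\mu>0 .
\end{equation}
Step 5 turns $v$ into the metric. For a vector $a$, we write $a^{\otimes k}$ for the vector of all products $a_{i_1}\cdots a_{i_k}$, so that $a^{\otimes k}\cdot b^{\otimes k}=(a\cdot b)^k$.

\subsection*{Step 1. The kernel}
Let $\omega(x)=\jp x^{-2}\bigl(1,\sqrt2\,x,|x|^2\bigr)\in\R^{n+2}$. Then
\[
\omega(x)\cdot\omega(y)=\frac{1+2x\cdot y+|x|^2|y|^2}{\jp x^2\jp y^2}=1-\frac{|x-y|^2}{\jp x^2\jp y^2}.
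\]
This number lies in $[0,1]$, since the first numerator is at least $(1-|x||y|)^2$. Therefore
\[
G(x,y)=-\frac s2\log\bigl(1-\omega(x)\cdot\omega(y)\bigr)=\sum_{k\ge1}\frac s{2k}\bigl(\omega(x)\cdot\omega(y)\bigr)^k .
\]
Let $G_N$ be the sum of the first $N\ge1$ terms, and let $\Phi_N=\bigl(\sqrt{s/(2k)}\;\omega^{\otimes k}\bigr)_{1\le k\le N}$. Then $\Phi_N$ is a bounded continuous map from $\R^n$ to some $\R^{d_N}$, and
\begin{equation}\label{gram}
G_N(x,y)=\Phi_N(x)\cdot\Phi_N(y),\qquad 0\le G_N\uparrow G .
\end{equation}
In particular $G\ge0$, so $\mu$ is finite by \eqref{energy}.

We also need
\begin{equation}\label{L2}
\sup_{x\in\R^n}\|G(x,\cdot)\|_{L^2(\mu)}<\infty .
\end{equation}
From $\jp x\le\jp y+|x-y|\le2\jp y\max(1,|x-y|)$ we get
\[
0\le G(x,y)\le s\log\bigl(2\jp y^2\bigr)+s\log^+\frac1{|x-y|}.
\]
In the setting of Theorem~\ref{LMthm} we have $d\mu\le C\jp y^{-l-s}dy$ with $l+s>n$, and \eqref{L2} is immediate. In general, $(\int_B|f|)^2\le(2r)^sE$ for every ball $B$ of radius $r$. So for $j\ge0$ the shells $\{2^j\le\jp y<2^{j+1}\}$ and $\{2^{-j-1}\le|x-y|<2^{-j}\}$ have $\mu$-measure at most $C2^{-js/2}$. This gives $\|G(x,\cdot)\|^2_{L^2(\mu)}\le C\sum_{j\ge0}(1+j)^22^{-js/2}$.

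\subsection*{Step 2. The main estimate}
\emph{There is a nondecreasing function $M:[0,\infty)\to[0,\infty)$, independent of $N$, such that}
\begin{equation}\label{key}
\int e^{a\cdot\Phi_N}\,d\mu\le M(|a|)\quad\text{for all }a\in\R^{d_N},\qquad\qquad \lim_{r\to\infty}e^{-r^2/2}M(r)=0 .
\end{equation}

Let $m_k=\iint G^k\,d\mu\,d\mu$, so that $\sum_{k\ge0}m_k/k!=E$. By Cauchy--Schwarz and \eqref{gram},
\[
\int(a\cdot\Phi_N)^k\,d\mu=a^{\otimes k}\cdot\int\Phi_N^{\otimes k}\,d\mu
\le|a|^k\,\Bigl|\int\Phi_N^{\otimes k}\,d\mu\Bigr|
=|a|^k\Bigl(\iint G_N^k\,d\mu\,d\mu\Bigr)^{1/2}\le|a|^k\sqrt{m_k}.
\]
Dividing by $k!$ and summing gives the inequality in \eqref{key}, with $M(r)=\sum_{k\ge0}\sqrt{m_k}\,r^k/k!$. By Cauchy--Schwarz again, for every $j$,
\[
M(r)\le\sum_{k\le j}\frac{\sqrt{m_k}}{k!}\,r^k+\Bigl(\sum_{k>j}\frac{m_k}{k!}\Bigr)^{1/2}e^{r^2/2}<\infty .
\]
Multiply by $e^{-r^2/2}$, let $r\to\infty$, and then let $j\to\infty$. This gives the limit in \eqref{key}.

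\subsection*{Step 3. A maximum in finite dimensions}
Consider the smooth function
\[
F_N(a)=e^{-|a|^2/2}\int\sigma\,e^{a\cdot\Phi_N}\,d\mu,\qquad a\in\R^{d_N}.
\]
We first find a positive value of $F_N$. The first component of $\Phi_N$ is $\varphi=\sqrt{s/2}\,\jp x^{-2}$, which is strictly decreasing in $|x|$. Let $B$ be a ball centered at $0$ on which $f>0$, and let $\varphi_0$ be the value of $\varphi$ on $\partial B$. Then
\[
\int\sigma\,e^{t(\varphi-\varphi_0)}\,d\mu\ge\int_Be^{t(\varphi-\varphi_0)}\,d\mu-\mu(\R^n)\longrightarrow+\infty\qquad(t\to+\infty).
\]
So for a fixed large $t$, the number $\delta=F_N(t,0,\dots,0)$ is positive, and it does not depend on $N$.

By \eqref{key} there is an $R$, independent of $N$, such that $F_N(a)<\delta$ whenever $|a|\ge R$. Hence $F_N$ attains its maximum over $\R^{d_N}$ at a point $a_N$ with $|a_N|<R$. Put
\[
v_N=a_N\cdot\Phi_N,\qquad Z_N=\int\sigma e^{v_N}d\mu\ \ge F_N(a_N)\ge\delta,\qquad \rho_N=\frac{\sigma e^{v_N}}{Z_N}.
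\]
The equation $\nabla F_N(a_N)=0$ says that $a_N=\int\Phi_N\,\rho_N\,d\mu$. Taking the scalar product with $\Phi_N(x)$ gives
\begin{equation}\label{approx}
v_N(x)=\int G_N(x,y)\rho_N(y)\,d\mu(y)\qquad\text{for all }x\in\R^n.
\end{equation}

\subsection*{Step 4. The limit}
Applying \eqref{key} to $2a_N$ gives $\|\rho_N\|_{L^2(\mu)}^2\le M(2R)/\delta^2$. By \eqref{gram}, \eqref{L2} and \eqref{approx}, the functions $v_N$ are therefore uniformly bounded on $\R^n$.

Pass to a subsequence along which $\rho_N$ converges weakly in $L^2(\mu)$ to some $\rho$. For each $x$, we have $G_N(x,\cdot)\to G(x,\cdot)$ strongly in $L^2(\mu)$, by \eqref{gram} and \eqref{L2}. So $v_N$ converges at every point to the bounded function $v(x)=\int G(x,y)\rho(y)\,d\mu(y)$. By bounded convergence, $Z_N\to Z=\int\sigma e^vd\mu\ge\delta$, and $\rho_N\to\sigma e^v/Z$ in $L^2(\mu)$. Thus $\rho=\sigma e^v/Z$, which proves \eqref{goal}.

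\subsection*{Step 5. The metric}
Define $u$ by
\[
e^{nu}=\frac{s\gamma_n}{nZ}\,\jp x^{-s}e^{v}.
\]
Then $u+\frac sn\log\jp x$ is bounded. The function $h=fe^{nu}$ is locally bounded and satisfies $h\,dy=\frac sn\gamma_n\,\rho\,d\mu$. Since $\rho$ is bounded and $\int\rho\,d\mu=1$, we get $h\in L^1(\R^n)$ and $\int h\,dy=\frac sn\gamma_n$. Subtracting $s\log\jp x$ from both sides of the equation in \eqref{goal} and dividing by $n$, we obtain
\begin{equation}\label{normal}
u(x)=\frac1{\gamma_n}\int\log\frac{\jp y}{|x-y|}\;h(y)\,dy+\text{const}.
\end{equation}

Smoothness follows in the usual way. Given a ball $B$, take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $\overline B$. The contribution of $(1-\chi)h$ to \eqref{normal} is smooth in $B$, by differentiation under the integral. The contribution of $\chi h$ is, up to an additive constant, $\gamma_n^{-1}\log\frac1{|\cdot|}*(\chi h)$. Since $\log|x|$ and its gradient are locally integrable, this convolution is $C^1$, and it is $C^{k+1}$ if $h\in C^k$. As $h=fe^{nu}$, induction gives $u\in C^\infty(\R^n)$. Now \eqref{normal} and \eqref{fund} give \eqref{pde}.

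Finally, $s<n$ gives $e^{u}\ge c\jp x^{-s/n}\ge c/(1+|x|)$ with $c>0$. Since $\int^\infty dr/(1+r)=\infty$, every curve that leaves all compact sets has infinite length. So $e^{2u}|dx|^2$ is complete. This proves Theorem~\ref{main}, and with it Theorem~\ref{LMthm}. \qed

\section{Two complements}

Nothing in this section is needed for Theorems \ref{LMthm} and \ref{main}.

\subsection*{Curvatures in $L^p$}
For $1<p<2$ and $s=2n(1-1/p)\in(0,n)$, the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LiebLoss} states that $E\le C\|f\|_{L^p}^2$. So Theorem~\ref{main} shows that \emph{the conclusion of Theorem~\ref{LMthm} holds for every smooth $f\in L^p(\R^n)$, $1<p<2$, that is positive somewhere}. Such an $f$ need not be bounded. The statement is false for every $p>2$, by Li's obstruction \cite{Li2} applied to $f=\jp x^{-n/2}$. We make no claim for $p=2$.

\subsection*{Larger total curvature}
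On the way to Theorem~\ref{LMthm}, Li and Ma \cite[Theorem 4.2]{LM} solve \eqref{pde}, without asserting completeness, in a larger range. There $f$ is smooth, positive somewhere and $O(|x|^{-l})$ with $l>0$, and the total curvature is $\frac sn\gamma_n$ for any $s$ with
\[
\max(0,2n-2l)<s<2n .
\]
Our proof gives this too, after a change in Step 2. The change combines the Jensen argument of Brezis and Merle \cite{BM} with the duality used in \cite{Be,CL}.

Choose $b$ with $s/2<b<\min(n,\,l+s-n)$, and let $\beta=b/s>1/2$. Since $d\mu\le C\jp x^{-l-s}dx$ and $l+s>n$, the measure $\mu$ is finite and \eqref{L2} holds. Moreover,
\[
A:=\sup_y\int e^{\beta G(x,y)}d\mu(x)\le C\sup_y\int\frac{\jp y^b}{|x-y|^b}\,\jp x^{b-l-s}\,dx<\infty .
\]
Indeed, where $|x-y|\ge\jp y/2$ the last integrand is at most $2^b\jp x^{b-l-s}$, which is integrable. On the ball $|x-y|<\jp y/2$ we have $\jp x\ge\jp y/2$. There the integrand is at most $2^n\jp y^{b-n}|x-y|^{-b}$, whose integral over the ball is finite and independent of $y$.

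Given $a\in\R^{d_N}$, put $I=\int e^{a\cdot\Phi_N}d\mu$, $d\nu=I^{-1}e^{a\cdot\Phi_N}d\mu$ and $q=\int\Phi_N\,d\nu$. Two applications of Jensen's inequality for the probability measure $\nu$ give
\[
A\ge\iint e^{\beta G_N}\,d\nu\,d\mu\ge\int e^{\beta q\cdot\Phi_N}d\mu
=I\int e^{(\beta q-a)\cdot\Phi_N}d\nu\ge Ie^{(\beta q-a)\cdot q}\ge Ie^{-|a|^2/(4\beta)} .
\]
Since $\beta>1/2$, \eqref{key} holds with $M(r)=Ae^{r^2/(4\beta)}$. Steps 3--5 now apply unchanged, except for the last paragraph on completeness. They also show that $u+\frac sn\log\jp x$ is bounded, a fact indicated without proof in \cite[Remark 4.3]{LM}.

\end{document}
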